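\documentclass[a4paper,oneside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bfP}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\longleftrightarrow}
\newcommand{\infl}{\mathrm{Inf}}

\title{Sharp percolation transition for the random-field Ising model on $\bbZ^d$,\\ and exponential decay in a non-zero mean field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the Ising model on $\bbZ^d$, $d\ge2$, in the field $h+\eta_x$, where the $\eta_x$ are i.i.d.\ with an arbitrary law. At every positive temperature, and at zero temperature if the law has full support, we show that there is $h_c\in\bbR$ such that
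\begin{itemize}
\item for $h<h_c$, the averaged probability that plus spins join $0$ to distance $n$ is exponentially small in $n$, even with plus boundary conditions,
\item for $h>h_c$, plus spins percolate, even with minus boundary conditions.
\end{itemize}
Neither mixing nor uniqueness of the Gibbs state is assumed. It follows that correlations decay exponentially for every $h\neq0$ in two cases: in the plane for any symmetric law, and in dimension $d\ge3$ for weak Gaussian disorder at low temperature. The proof uses randomized algorithms, together with an exact comparison between the model and a finitely dependent one.
\end{abstract}

\section{Introduction}

\paragraph{Motivation.} The Ising model in a constant external field $h$ is well understood. Its correlations decay exponentially as soon as $h\ne0$ (see \cite{Ott} and the references there). The percolation of its plus spins has a sharp threshold in $h$. This is a theorem of Higuchi \cite{Hig} in the plane, and it follows in any dimension from the method of \cite{DRTa}. The present paper asks what remains of this picture when a quenched random field is added.

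The random-field Ising model goes back to Imry and Ma \cite{IM}. Much of the mathematical literature concerns long-range order at mean field zero, which is absent in the plane \cite{AW} and present in dimension $d\ge3$ for weak disorder and low temperature \cite{BK,DZ}. The geometry of the spin clusters has mostly been studied numerically, and the simulations of \cite{SA,SPA} point to a single percolation threshold in the mean field $h$. Rigorous tools are scarce, because the Lee--Yang theorem and the GHS inequality fail when the field takes both signs. Exponential decay of correlations is known for strong fields \cite{FI,CJN}, above the critical temperature of the pure model \cite{DSS}, and in the plane for Gaussian fields \cite{DX,AHP}. None of these results covers a small mean field $h\ne0$ in the ordered regime of dimension $d\ge3$. To our knowledge, sharpness of the percolation transition was also open for $d\ge3$. We prove sharpness in every dimension, and deduce exponential decay in a non-zero mean field whenever the minority spins do not percolate at $h=0$.

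\bigbreak
Let $d\ge2$. Distances on $\bbZ^d$ are measured with the sup norm $|\cdot|$. Write $\Lambda_n(x):=\{y:|y-x|\le n\}$, $\Lambda_n:=\Lambda_n(0)$ and $\partial\Lambda_n:=\{y:|y|=n\}$. Given a finite set $\Lambda\subset\bbZ^d$, a field $g\in\bbR^{\bbZ^d}$ and a boundary condition $\xi\in\{-1,+1\}^{\bbZ^d}$, the energy of a configuration $\sigma$ equal to $\xi$ outside $\Lambda$ is
\[
H(\sigma):=-\sum_{xy}\sigma_x\sigma_y-\sum_{x\in\Lambda}g_x\sigma_x .
\]
The first sum runs over the nearest-neighbour edges with at least one endpoint in $\Lambda$. For $\beta\in(0,\infty)$, let $\mu^\xi_{\Lambda,g}$ be the probability measure proportional to $e^{-\beta H}$. For $\beta=\infty$, let it be the Dirac mass at the largest minimizer of $H$. The limits as $\Lambda\uparrow\bbZ^d$ with constant boundary conditions are denoted by $\mu_g^+$ and $\mu_g^-$.

Let $\eta=(\eta_x)_{x\in\bbZ^d}$ be i.i.d.\ real random variables, with law $\bbP$ and expectation $\bbE$. \emph{When $\beta=\infty$, we assume throughout that the support of $\eta_0$ is $\bbR$.} For $h\in\bbR$, the averaged measures are
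\[
\bfP^\xi_{\Lambda,h}:=\bbE\big[\mu^\xi_{\Lambda,h+\eta}\big],\qquad \bfP^\pm_h:=\bbE\big[\mu^\pm_{h+\eta}\big].
\]
We write $A\lr B$ if some nearest-neighbour path from $A$ to $B$ carries only plus spins, endpoints included. We write $0\lr\infty$ if $0$ lies on an infinite self-avoiding path of this kind. The threshold is defined with the minus state, which is the least favourable to percolation:
\[
h_c:=\inf\{h\in\bbR:\bfP^-_h[0\lr\infty]>0\}.
\]

\begin{theorem}\label{thm:main}
Fix $d\ge2$, $\beta\in(0,\infty]$ and the law of $\eta_0$. Then $h_c$ is finite, and for every $h<h_c$ there is $c>0$ such that for all $n\ge1$,
\begin{equation}\label{eq:main}
\bfP^+_{\Lambda_n,h}[0\lr\partial\Lambda_n]\le e^{-cn}.
\end{equation}
\end{theorem}

By monotonicity, \eqref{eq:main} holds for every boundary condition. The theorem has the following consequence for correlations.

\begin{corollary}\label{cor:main}
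Let $\beta<\infty$ and let $\eta_0$ have a symmetric law. If $h_c\ge0$, then for every $h\neq0$ there is $c>0$ such that for all $n\ge1$,
\begin{equation}\label{eq:cor}
\bbE\big[\mu^+_{\Lambda_n,h+\eta}[\sigma_0]-\mu^-_{\Lambda_n,h+\eta}[\sigma_0]\big]\le2e^{-cn}.
\end{equation}
The hypothesis $h_c\ge0$ is satisfied in each of the following cases:
\begin{itemize}
\item[(a)] $d=2$;
\item[(b)] $d\ge3$, $\eta_0$ is Gaussian with variance at most $c_0$, and $\beta\ge1/c_0$, where $c_0=c_0(d)>0$.
\end{itemize}
\end{corollary}

The bound \eqref{eq:cor} implies that the Gibbs state is almost surely unique and that the averaged truncated two-point function decays exponentially. Case (a) includes the bimodal law, which is not treated in \cite{DX,AHP}. In case (b) the two states differ at $h=0$, so the restriction $h\ne0$ is necessary. We make no claim about the magnetic transition at $h=0$ as the disorder strength varies, nor about small $h\neq0$ when $h_c<0$.

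Duminil-Copin, Raoufi and Tassion \cite{DRTa,DRTb} introduced a way of proving sharpness through the OSSS inequality \cite{OSSS}; see \cite{HM,PV} for recent developments. For Voronoi percolation \cite{DRTb}, one writes the model as a function of independent variables and explores the clusters of a sphere of random radius. Each variable is then unlikely to be queried, which forces the total influence to be large. This relies on the fact that the colour of a point can be computed by looking near it. No such fact is available for the random-field model, which may be critical or have several phases. One can instead freeze $\eta$ and use the inequality of \cite{DRTa} for monotonic measures. The revealments and the influences then both depend on $\eta$ and are correlated, and at $\beta=\infty$ the inequality is empty.

We remove this obstacle by showing that an arbitrarily small change of $h$ pays for all the long-range dependence. Call a random configuration $X\in\{-1,+1\}^{\bbZ^d}$ \emph{$\ell$-local} if its law is invariant under $\ell\bbZ^d$ and there are i.i.d.\ variables $(Y_z)_{z\in\bbZ^d}$ such that each $X_x$ is a function of $(Y_z)_{z\in\Lambda_\ell(x)}$. The symbol $\preceq$ denotes stochastic domination.

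\begin{proposition}\label{prop:sandwich}
For every $\eps>0$ there is an integer $\ell=\ell(d,\beta,\eps)$ such that for every $h\in\bbR$, some $\ell$-local configuration $X$ satisfies
\begin{itemize}
\item[(i)] $\bfP^+_{\Lambda_n,h}\preceq X$ in restriction to $\Lambda_{n-\ell}$, for every $n\ge\ell$;
\item[(ii)] $X\preceq\bfP^-_{h+\eps}$.
\end{itemize}
\end{proposition}

These dominations have no error term. They come from a second algorithm, which couples two Ising measures one site at a time and always picks a site where the two spins can be ordered. Couplings built in an adaptive order go back at least to disagreement percolation \cite{BM}, and were used for sharpness in \cite{Van}. The point here is that this algorithm cannot get stuck far from the boundary. The proof of that fact uses the convexity argument of \cite{LM}, in which a volume term is played against a surface term, and at zero temperature a cluster-flipping argument of the kind used in \cite{DX}. The idea of passing through a finite-range model with independent noise, and of applying the OSSS inequality to that model, is taken from the work \cite{DGRS} on the Gaussian free field.

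With Proposition~\ref{prop:sandwich} in hand, we follow \cite{DRTb}. Turn each spin of $X$ into a plus independently with probability $s$, and let $\theta_n(s)$ be the probability that $0\lr\partial\Lambda_n$ in the resulting configuration. We will show that, for $s$ in a compact subinterval of $(0,1)$ and all $n\ge1$,
\begin{equation}\label{eq:diff}
\theta_n'(s)\ge c\,\frac{n}{S_n(s)}\,\theta_n(s),\qquad\text{where }S_n:=\sum_{k=0}^{n-1}\theta_k .
\end{equation}
Such inequalities are integrated by the following lemma.

\begin{lemma}[{\cite[Lemma 3]{DRTb}}]\label{lem:ode}
Let $f_n:[a,b]\to[0,M]$, $n\ge0$, be increasing differentiable functions converging pointwise to $f$. Suppose that $f_n'\ge nf_n/\sum_{k<n}f_k$ for all $n\ge1$. Then there is $s_*\in[a,b]$ such that $f_n(s)$ decays exponentially in $n$ for each $s<s_*$, and $f(s)\ge s-s_*$ for each $s>s_*$.
\end{lemma}

Section~\ref{sec:prelim} gathers the tools. Section~\ref{sec:thm} derives \eqref{eq:diff} and Theorem~\ref{thm:main}, and Section~\ref{sec:cor} treats Corollary~\ref{cor:main}. Proposition~\ref{prop:sandwich} is proved in Section~\ref{sec:sandwich}.

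\section{Preliminaries}\label{sec:prelim}

\subsection{Monotonicity and the Markov property}\label{sec:mon}

We use the following standard facts; see \cite{FV} for $\beta<\infty$. For $\beta=\infty$, they follow from the inequality $H(\sigma\vee\sigma')+H(\sigma\wedge\sigma')\le H(\sigma)+H(\sigma')$.
\begin{itemize}
\item[(MON)] If $g\le g'$, and $\xi\le\xi'$ at the sites outside $\Lambda$ adjacent to $\Lambda$, then $\mu^\xi_{\Lambda,g}\preceq\mu^{\xi'}_{\Lambda,g'}$ on $\Lambda$.
\item[(DMP)] Replacing $\sigma$ by a sample of $\mu^\sigma_{\Delta,g}$ preserves $\mu^\xi_{\Lambda,g}$ if $\Delta\subset\Lambda$, and preserves $\mu_g^\pm$ if $\Delta$ is finite.
\item[(FKG)] Increasing functions are non-negatively correlated under each of these measures.
\end{itemize}
Set $\pi(t):=1/(1+e^{-2\beta t})$ if $\beta<\infty$, and $\pi(t):=\mathbf 1_{t\ge0}$ if $\beta=\infty$. Fix $x\in\Lambda$ and a function $f$. Let $f_\pm$ be the expectation of $f$ under the measure in $\Lambda\setminus\{x\}$ with the spin at $x$ fixed to $\pm1$. Then
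\begin{equation}\label{eq:onesite}
\mu^\xi_{\Lambda,g}[f]=f_-+(f_+-f_-)\,\pi(g_x+u)
\end{equation}
for some $u\in[-2d,2d]$, where $f_+$, $f_-$ and $u$ do not depend on $g_x$. Indeed, $2u$ is the difference between the free energies (or minimal energies) with $\sigma_x=-1$ and with $\sigma_x=+1$, computed without the field at $x$. Flipping $\sigma_x$ shows that $|u|\le2d$. It is convenient to allow $g_x=+\infty$, meaning that the spin at $x$ is fixed to $+1$. Then \eqref{eq:onesite} still holds, with $\pi(+\infty)=1$.

Whatever the other spins are, $\sigma_x=+1$ has conditional probability between $\pi(g_x-2d)$ and $\pi(g_x+2d)$. The averaged measures therefore lie between the product measures of densities $\bbE[\pi(h+\eta_0-2d)]$ and $\bbE[\pi(h+\eta_0+2d)]$. Both densities tend to $0$ as $h\to-\infty$ and to $1$ as $h\to+\infty$, so $h_c$ is finite. Moreover,
\begin{equation}\label{eq:minus}
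\bfP^\xi_{\Lambda,h}[\sigma_0=-1]\ge1-\bbE[\pi(h+\eta_0+2d)]>0\qquad\text{whenever }0\in\Lambda,
\end{equation}
and the same bound holds for $\bfP_h^\pm$.

\subsection{Trading external field for independent noise}

Let $\kappa^s\in\{-1,+1\}^{\bbZ^d}$ have i.i.d.\ coordinates equal to $+1$ with probability $s$. It is always taken independent of everything else.

\begin{lemma}\label{lem:noise}
For every $h\in\bbR$ and $\eps>0$ there is $s\in(0,1)$ such that if $\sigma$ has law $\bfP^-_h$, then $\sigma\vee\kappa^s\preceq\bfP^-_{h+\eps}$.
\end{lemma}

\begin{proof}
Choose $s\in(0,1)$ such that
\begin{equation}\label{eq:s}
s\le\bbE\big[\pi(h+\eps+\eta_0+u)-\pi(h+\eta_0+u)\big]\qquad\text{for all }u\in[-2d,2d].
\end{equation}
For $\beta<\infty$ this is possible because the right side is positive and continuous in $u$. For $\beta=\infty$, the right side is the probability that $\eta_0$ falls in an interval of length $\eps$ lying in a fixed compact set. This probability is bounded below since $\eta_0$ has full support.

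It suffices to prove the claim in a finite set $\Lambda$ with minus boundary condition. Put $g_x:=+\infty$ if $\kappa^s_x=+1$, and $g_x:=h+\eta_x$ otherwise. Given $\eta$ and $\kappa^s$, (DMP) and (MON) show that $\sigma\vee\kappa^s\preceq\mu^-_{\Lambda,g}$ on $\Lambda$. The variables $g_x$ are independent. We now replace them, one at a time, by independent copies of $h+\eps+\eta_0$. If $f$ is increasing, then $f_+\ge f_-$ in \eqref{eq:onesite}, while \eqref{eq:s} gives
\[
s+(1-s)\,\bbE[\pi(h+\eta_0+u)]\le\bbE[\pi(h+\eps+\eta_0+u)].
\]
Hence no replacement decreases the average of $\mu^-_{\Lambda,g}[f]$.
\end{proof}

\subsection{The OSSS inequality}

Let $Z=(Z_x)_{x\in I}$ be a finite family of independent random variables, and let $A$ be an event depending on $Z$. An \emph{algorithm} $\mathsf T$ for $A$ queries coordinates of $Z$ one after another, choosing each query in view of the previous answers, until it knows whether $A$ occurs. The \emph{revealment} $\delta_x(\mathsf T)$ is the probability that $Z_x$ is queried. The \emph{influence} $\infl_x[A]$ is the probability that $\mathbf 1_A$ changes when $Z_x$ is replaced by an independent copy. The inequality of O'Donnell, Saks, Schramm and Servedio \cite{OSSS}, in the form stated in \cite[Section 2.3]{DRTb}, reads
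\begin{equation}\label{eq:OSSS}\tag{OSSS}
P[A]\,(1-P[A])\le\sum_{x\in I}\delta_x(\mathsf T)\,\infl_x[A].
\end{equation}

\subsection{Influences in a local model with noise}

Let $X$ be $\ell$-local, and let $P_s$ be the law of the independent variables $Z_x:=(Y_x,\kappa^s_x)$. All events below refer to the configuration $X\vee\kappa^s$. For an increasing event $A$ and a finite set $B$, let $A^B$ be the event that $A$ occurs once all the spins in $B$ are turned into pluses. This event does not depend on the restriction of $\kappa^s$ to $B$, so
\begin{equation}\label{eq:open}
P_s[A^B]\le s^{-|B|}P_s[A].
\end{equation}

\begin{lemma}\label{lem:infl}
Set $m:=|\Lambda_\ell|$. If $A$ is increasing and depends on finitely many spins, then
\[
\sum_x\infl_x[A]\le2m\,s^{-m}\,\frac{\mathrm d}{\mathrm ds}P_s[A].
\]
\end{lemma}

\begin{proof}
Call $y$ \emph{pivotal} if changing $\kappa^s_y$ changes $\mathbf 1_A$. Russo's formula, applied conditionally on $X$, gives $\frac{\mathrm d}{\mathrm ds}P_s[A]=\sum_yP_s[y\text{ is pivotal}]$.

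Resampling $Z_x$ affects only the spins in $B:=\Lambda_\ell(x)$. If exactly one of the two configurations is in $A$, the other is in $A^B\setminus A$. Thus $\infl_x[A]\le2P_s[A^B\setminus A]$. List the sites of $B$ as $y_1,\dots,y_m$ and put $B_j:=\{y_1,\dots,y_j\}$. The event $A^{B_j}\setminus A^{B_{j-1}}$ does not depend on $\kappa^s$ in $B_{j-1}$. If it occurs and $\kappa^s=+1$ on $B_{j-1}$, then $y_j$ is pivotal. Therefore
\[
P_s[A^B\setminus A]=\sum_{j=1}^mP_s[A^{B_j}\setminus A^{B_{j-1}}]\le s^{-m}\sum_{y\in B}P_s[y\text{ is pivotal}].
\]
Summing over $x$ counts each $y$ exactly $m$ times.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:thm}

Finiteness of $h_c$ was checked in Section~\ref{sec:mon}. Fix $h<h_c$ and $\eps>0$ with $h+2\eps<h_c$. Let $\ell$ and $X$ be given by Proposition~\ref{prop:sandwich}. By item (ii) of that proposition and Lemma~\ref{lem:noise} at the field $h+\eps$, there is $b\in(0,1)$ such that $X\vee\kappa^b\preceq\bfP^-_{h+2\eps}$. Setting $\theta_n(s):=P_s[0\lr\partial\Lambda_n]$ for $n\ge0$, we get
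\begin{equation}\label{eq:noperc}
\lim_{n\to\infty}\theta_n(b)=0.
\end{equation}
We now prove \eqref{eq:diff} for $s\in[b/2,b]$. The constants $c_i$ below are positive and depend on neither $n$ nor $s$.

The event $A_n:=\{0\lr\partial\Lambda_n\}$ depends on $(Z_x)_{x\in\Lambda_{n+\ell}}$. For each $x$, choose $\bar x\in\ell\bbZ^d$ with $|x-\bar x|\le\ell$. The algorithms we need are supplied by the next lemma, which is proved at the end of the section.

\begin{lemma}\label{lem:alg}
For each $1\le k\le n$ there is an algorithm $\mathsf T_k$ for $A_n$ such that for all $x$,
\[
\delta_x(\mathsf T_k)\le s^{-|\Lambda_{2\ell}|}\,\theta_{|k-|\bar x||}(s).
\]
\end{lemma}

As $k$ ranges over $\{1,\dots,n\}$, the integer $|k-|\bar x||$ takes each value at most twice. Since $\theta_j$ is non-increasing in $j$, it follows that
\[
\frac1n\sum_{k=1}^n\delta_x(\mathsf T_k)\le c_1\frac{S_n(s)}n .
\]
Apply \eqref{eq:OSSS} to each $\mathsf T_k$, average over $k$, and use Lemma~\ref{lem:infl}. This gives
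\[
\theta_n(s)\,(1-\theta_n(s))\le c_1\frac{S_n(s)}n\sum_x\infl_x[A_n]\le c_2\frac{S_n(s)}n\,\theta_n'(s).
\]
Also $1-\theta_n(s)\ge\bfP^-_{h+2\eps}[\sigma_0=-1]$, which is positive by \eqref{eq:minus}. We have obtained \eqref{eq:diff}.

Now apply Lemma~\ref{lem:ode} to $f_n:=\theta_n/c$ on $[b/2,b]$, with $c$ the constant in \eqref{eq:diff}. By \eqref{eq:noperc}, $s_*=b$. Hence $\theta_n(b/2)$ decays exponentially. For $n\ge2\ell$, Proposition~\ref{prop:sandwich}(i) yields
\[
\bfP^+_{\Lambda_n,h}[0\lr\partial\Lambda_n]\le\bfP^+_{\Lambda_n,h}[0\lr\partial\Lambda_{\lfloor n/2\rfloor}]\le\theta_{\lfloor n/2\rfloor}(b/2).
\]
This proves \eqref{eq:main} for large $n$. By \eqref{eq:minus}, the remaining values of $n$ are covered by decreasing the constant. It remains to construct the algorithms.

\begin{proof}[Proof of Lemma~\ref{lem:alg}]
To \emph{examine} a site $y$ means to query all the variables $Z_x$, $x\in\Lambda_\ell(y)$, that are not yet known. This determines the spin at $y$.

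\begin{definition}
The algorithm $\mathsf T_k$ first examines every site of $\partial\Lambda_k$. Then, as long as some unexamined site of $\Lambda_n$ is adjacent to an examined plus site, it examines the first such site in a fixed order.
\end{definition}

The algorithm finds all the plus clusters of $\Lambda_n$ that meet $\partial\Lambda_k$. Every path from $0$ to $\partial\Lambda_n$ meets $\partial\Lambda_k$, so $\mathsf T_k$ determines whether $A_n$ occurs.

Suppose that $Z_x$ is queried. Then some $y\in\Lambda_\ell(x)$ is examined, so either $y\in\partial\Lambda_k$ or $y$ has a neighbour connected to $\partial\Lambda_k$. The box $B:=\Lambda_{2\ell}(\bar x)$ contains $y$. Turning all its spins into pluses therefore connects $\bar x$ to $\partial\Lambda_k$. By \eqref{eq:open} and the invariance under $\ell\bbZ^d$,
\[
\delta_x(\mathsf T_k)\le s^{-|B|}P_s[\bar x\lr\partial\Lambda_k]\le s^{-|B|}\,\theta_{|k-|\bar x||}(s).\qedhere
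\]
\end{proof}

\section{Proof of Corollary~\ref{cor:main}}\label{sec:cor}

Assume $h_c\ge0$. By the symmetry $(\sigma,h,\eta)\mapsto(-\sigma,-h,-\eta)$, we may take $h<0$. Fix $\eta$, put $g:=h+\eta$, and sample $\sigma$ from $\mu^+_{\Lambda_n,g}$. Let $K$ be the set of sites connected to $\partial\Lambda_n$ within $\Lambda_n$. Given $K$, every site of $\Lambda_n\setminus K$ that lies on $\partial\Lambda_n$ or is adjacent to $K$ is minus. The other sites of $\Lambda_n\setminus K$ form a domain with minus boundary condition. By (DMP) and (MON), on the event $\{0\notin K\}$ the conditional expectation of $\sigma_0$ is at most $\mu^-_{\Lambda_n,g}[\sigma_0]$. Thus
\[
\mu^+_{\Lambda_n,g}[\sigma_0]-\mu^-_{\Lambda_n,g}[\sigma_0]\le2\mu^+_{\Lambda_n,g}[0\lr\partial\Lambda_n].
\]
Averaging over $\eta$ and applying Theorem~\ref{thm:main} gives \eqref{eq:cor}.

By monotonicity in $h$, it remains to show that $\bfP^-_0[0\lr\infty]=0$ in cases (a) and (b).

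\paragraph{Case (a).} We use the theorem of Gandolfi, Keane and Russo \cite{GKR}. It concerns positively associated measures on $\{-1,+1\}^{\bbZ^2}$ that are invariant under translations and axis reflections, and ergodic under each of the two coordinate translations. For such a measure, if plus spins percolate, then all minus clusters are almost surely finite.

The measure $\bfP^-_0$ has the required invariances. It is positively associated, by (FKG), (MON) and the Harris inequality for $\eta$. To check ergodicity, let $f$ and $f'$ be non-negative decreasing functions of the spins in $\Lambda_N$, and let $f'_x$ be the translate of $f'$ by $x$, with $|x|>2N+2$. Then
\[
\bfP^-_0[f]\,\bfP^-_0[f']\le\bfP^-_0[ff'_x]\le\bfP^-_{\Lambda_N,0}[f]\,\bfP^-_{\Lambda_N,0}[f'].
\]
The upper bound uses (DMP), (MON) and the independence of the fields in the two boxes. Letting $|x|$ and then $N$ tend to infinity shows that $\bfP^-_0$ is mixing, because such functions span all local functions.

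Suppose that plus spins percolate under $\bfP^-_0$. By symmetry, minus spins percolate under $\bfP^+_0$, and hence also under $\bfP^-_0\preceq\bfP^+_0$. This contradicts \cite{GKR}.

\paragraph{Case (b).} We use the Peierls estimate of Ding and Zhuang \cite{DZ}, with the signs reversed. If $c_0$ is small, then for every $N$ there is an event $E_N$, depending only on $\eta$, such that $\bbP[E_N]\ge1/2$ and
\begin{equation}\label{eq:DZ}
\bbE\big[\mathbf 1_{E_N}\,\mu^-_{\Lambda_N,\eta}[0\lr\partial\Lambda_k]\big]\le Ce^{-k}\qquad\text{for all }1\le k\le N,
\end{equation}
where $C=C(d)$. Here $E_N$ is the event that reversing $\eta$ on any simply connected set $A\ni0$ changes the free energy by at most the size $|\partial A|$ of its edge boundary. Its probability is estimated in \cite{DZ}. Their simultaneous flip of spins and fields shows that, jointly with $E_N$, a given set $A$ is the filled plus cluster of $0$ with probability at most $e^{-\beta|\partial A|}$. Summing over the sets with $|\partial A|\ge k$ gives \eqref{eq:DZ}.

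Let $\Theta(\eta):=\mu^-_\eta[0\lr\infty]$. Letting $N$ and then $k$ tend to infinity in \eqref{eq:DZ} gives $\bbE[\mathbf 1_{E_N}\Theta]\to0$. Hence $\bbP[\Theta\le t]\ge1/2$ for every $t>0$, and so $\bbP[\Theta=0]\ge1/2$. By finite energy, $\Theta(\eta)=0$ if and only if there is $\mu^-_\eta$-almost surely no infinite plus cluster. This property of $\eta$ is translation invariant, so it has probability one. \qed

\section{Proof of Proposition~\ref{prop:sandwich}}\label{sec:sandwich}

The main step is a statement about arbitrary deterministic fields. Given a finite set $\Lambda$ and two boundary conditions $\xi$ and $\xi'$, let $\Gamma(\Lambda,\xi,\xi')$ be the set of sites $y\notin\Lambda$ that are adjacent to $\Lambda$ and satisfy $\xi_y>\xi'_y$.

\begin{lemma}\label{lem:coupling}
For every $\eps>0$ there is an integer $R=R(d,\beta,\eps)\ge1$ with the following property. For all $\Lambda$, $g$, $\xi$ and $\xi'$, there is a coupling $(\sigma,\sigma')$ of $\mu^\xi_{\Lambda,g}$ and $\mu^{\xi'}_{\Lambda,g+\eps}$ such that $\sigma_x\le\sigma'_x$ for every $x\in\Lambda$ at distance more than $R$ from $\Gamma(\Lambda,\xi,\xi')$.
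\end{lemma}

\subsection{Construction of the local model}

Assume Lemma~\ref{lem:coupling} for now. Set $M:=2(d+1)R+1$, $L:=(d+1)M$ and $\ell:=(d+1)L$. For $0\le i\le d$, define the grid
\[
W_i:=\{x\in\bbZ^d:\ x_j\equiv iM \pmod L\ \text{ for some }1\le j\le d\}.
\]
Its complement is a union of pairwise non-adjacent cubes. \emph{Round $i$} keeps the spins on $W_i$ and resamples each cube $C$ independently according to $\mu^\sigma_{C,g}$, where $\sigma$ is the current configuration. Let $Q^+_g$ and $Q^-_g$ be the laws obtained by performing rounds $0,1,\dots,d$, starting from all pluses and all minuses respectively. Each round preserves stochastic domination by (MON), and preserves $\mu_g^-$ by (DMP). Hence $Q^-_g\preceq\mu^-_g$.

Let $X$ have law $Q^+_{h+\eta}$ given $\eta$. To realize it, attach $d+1$ independent uniform variables to each site $z$, and let $Y_z$ consist of these variables and $\eta_z$. In round $i$, sample each cube using the $i$-th uniform variable of its lexicographically smallest site. Each round increases the range of dependence by at most $L$, so $X$ is $\ell$-local.

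\paragraph{Proof of (i).} Perform the rounds using only the cubes contained in $\Lambda_n$. This preserves $\mu^+_{\Lambda_n,h+\eta}$, which is therefore dominated by the outcome of the same procedure started from all pluses. The omitted cubes have no effect on the final spins in $\Lambda_{n-\ell}$. Averaging over $\eta$ gives (i).

\paragraph{Proof of (ii).} It is enough to show that $Q^+_g\preceq Q^-_{g+\eps}$ for every field $g$. Run the two procedures together, coupling them in each cube by Lemma~\ref{lem:coupling}. Let $D_i$ be the set of sites where the first configuration is strictly larger than the second after round $i$, and put $D_{-1}:=\bbZ^d$. By the lemma, every site of $D_i$ is within distance $R$ of $D_{i-1}\cap W_i$.

A site $x\in D_d$ would thus be within distance $(d+1)R$ of each of the $d+1$ grids. Since $x$ has only $d$ coordinates, one of them would be within $(d+1)R$ of both $iM$ and $i'M$ modulo $L$, for some $i\neq i'$. This is impossible because $M>2(d+1)R$. So $D_d=\emptyset$, which proves (ii). \qed

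\subsection{Proof of Lemma~\ref{lem:coupling} at zero temperature}

Let $\sigma$ and $\sigma'$ be the two minimizers, and let $D:=\{x\in\Lambda:\sigma_x>\sigma'_x\}$. Suppose that $z\in D$ is at distance more than $R$ from $\Gamma(\Lambda,\xi,\xi')$. Put $D_r:=D\cap\Lambda_r(z)$. Flipping the spins of $D_r$ cannot decrease the energy of $\sigma$, nor that of $\sigma'$. Adding these two inequalities gives, for $r<R$,
\[
\eps|D_r|\le\sum_{\substack{x\in D_r,\ y\notin D_r\\ x\sim y}}(\sigma_y-\sigma'_y)\le4d\,|D_{r+1}\setminus D_r|.
\]
Therefore $(1+\eps/(4d))^R\le|D_R|\le(2R+1)^d$, which is false if $R$ is large enough. \qed

\subsection{Proof of Lemma~\ref{lem:coupling} at positive temperature}

We sample the two configurations with the following algorithm.

\begin{definition}
Start with $U=\Lambda$. As long as some $x\in U$ satisfies
\[
\mu^\xi_{U,g}[\sigma_x]\le\mu^{\xi'}_{U,g+\eps}[\sigma_x],
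\]
take the first such $x$ in a fixed order and do the following:
\begin{itemize}
\item draw two spins $\sigma_x\le\sigma'_x$ having these respective means;
\item remove $x$ from $U$, and set $\xi_x:=\sigma_x$ and $\xi'_x:=\sigma'_x$.
\end{itemize}
When no such site is left, complete $\sigma$ and $\sigma'$ with independent samples of $\mu^\xi_{U,g}$ and $\mu^{\xi'}_{U,g+\eps}$.
\end{definition}

Each spin is drawn from its conditional law given the earlier spins of the same configuration. By induction on $|\Lambda|$, the configurations $\sigma$ and $\sigma'$ therefore have the required laws. The sites removed from $U$ satisfy $\sigma_x\le\sigma'_x$, so the final set $\Gamma(U,\xi,\xi')$ is contained in the initial set $\Gamma(\Lambda,\xi,\xi')$. Lemma~\ref{lem:coupling} thus reduces to the following statement about the final set $U$.

\begin{lemma}\label{lem:stuck}
There is $R=R(d,\beta,\eps)$ with the following property. Let $U$ be finite, and put $\nu:=\mu^\xi_{U,g}$ and $\nu':=\mu^{\xi'}_{U,g+\eps}$. If
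\begin{equation}\label{eq:stuck}
\nu[\sigma_x]>\nu'[\sigma_x]\qquad\text{for every }x\in U,
\end{equation}
then every site of $U$ is within distance $R$ of $\Gamma:=\Gamma(U,\xi,\xi')$.
\end{lemma}

\begin{proof}
Choose $K>\eps$ so large that $\delta:=e^{-2\beta(K-\eps-2d)}$ satisfies
\begin{equation}\label{eq:K}
e^{2\beta\eps}(1-2d\delta)\ge1+2d\delta e^{8d\beta}.
\end{equation}
Call $y\in U$ \emph{soft} if $|g_y|\le K$. If $y\in U$ is not soft, then under $\nu$ or $\nu'$, given all the other spins, $\sigma_y$ differs from the sign of $g_y$ with probability at most $\delta$.

\medskip\noindent\emph{Step 1: every $x\in U$ that is not adjacent to $\Gamma$ has a soft neighbour.}
Suppose not. For $y\sim x$, let $\zeta_y$ be the sign of $g_y$ if $y\in U$, and let $\zeta_y:=\xi'_y$ otherwise. Put $a:=\exp(2\beta\sum_{y\sim x}\zeta_y)$. Flipping the spin at $x$ gives
\[
\frac{\nu[\sigma_x=+1]}{\nu[\sigma_x=-1]}=e^{2\beta g_x}\,\nu\Big[\exp\Big(2\beta\sum_{y\sim x}\sigma_y\Big)\,\Big|\,\sigma_x=-1\Big]\le e^{2\beta g_x}a\,(1+2d\delta e^{8d\beta}).
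\]
Here we used that $\xi_y\le\xi'_y$ at the neighbours of $x$ outside $U$. The same identity for $\nu'$ gives
\[
\frac{\nu'[\sigma_x=+1]}{\nu'[\sigma_x=-1]}\ge e^{2\beta(g_x+\eps)}a\,(1-2d\delta).
\]
By \eqref{eq:K}, these two bounds contradict \eqref{eq:stuck}.

\medskip
From now on, suppose that $z\in U$ is at distance more than $R$ from $\Gamma$, where $R$ will be chosen at the end. Let $U_r:=U\cap\Lambda_r(z)$, and let $V_r$ be the set of soft sites of $U_r$.

\medskip\noindent\emph{Step 2: there is $C=C(d,\beta,\eps)$ such that $|V_r|\le C|U_{r+1}\setminus U_r|$ for all $r<R$.}
Let $\zeta^\pm$ be the boundary condition for $U_r$ that equals $\pm1$ on $U\setminus U_r$ and $\xi'$ outside $U$. For $t\in[0,\eps]$, let $F_\pm(t)$ be the logarithm of the partition function of $\mu^{\zeta^\pm}_{U_r,g+t}$. The two energies differ only through the edges between $U_r$ and $U_{r+1}\setminus U_r$, so
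\begin{equation}\label{eq:surface}
|F_+(t)-F_-(t)|\le4d\beta\,|U_{r+1}\setminus U_r|.
\end{equation}
No site of $\Gamma$ is adjacent to $U_r$. By (DMP) and (MON), on $U_r$ we therefore have $\nu\preceq\mu^{\zeta^+}_{U_r,g}$ and $\mu^{\zeta^-}_{U_r,g+\eps}\preceq\nu'$. Together with \eqref{eq:stuck}, this yields
\begin{equation}\label{eq:slopes}
F_+'(0)\ge\beta\sum_{x\in U_r}\nu[\sigma_x]\ge\beta\sum_{x\in U_r}\nu'[\sigma_x]\ge F_-'(\eps).
\end{equation}
Next, $F_\pm''(t)$ equals $\beta^2$ times the variance of $\sum_{x\in U_r}\sigma_x$. At a soft site, each spin value has probability at least $\pi(-K-\eps-2d)$, so the spin has variance at least some $v=v(d,\beta,\eps)>0$. Covariances are non-negative by (FKG). Hence $F''_\pm\ge\beta^2v|V_r|$ on $[0,\eps]$, and
\[
F_+(\eps)-F_+(0)\ge\eps F_+'(0)+\tfrac12\beta^2v\eps^2|V_r|,\qquad F_-(\eps)-F_-(0)\le\eps F'_-(\eps).
\]
Subtract the second inequality from the first, and use \eqref{eq:surface} and \eqref{eq:slopes}. We find
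\[
\tfrac12\beta^2v\eps^2|V_r|\le8d\beta\,|U_{r+1}\setminus U_r|,
\]
as claimed.

\medskip\noindent\emph{Step 3: exponential growth.}
Let $1\le r\le R-2$. By Step 1, each site of $U_{r+1}\setminus U_r$ has a neighbour in $V_{r+2}\setminus V_{r-1}$. Step 2 then gives
\[
|V_{r-1}|\le|V_r|\le2dC\,\big(|V_{r+2}|-|V_{r-1}|\big).
\]
Thus $|V_{r+2}|\ge(1+\gamma)|V_{r-1}|$, where $\gamma:=1/(2dC)$. Step 1 applied to $z$ shows that $V_1\neq\emptyset$. Consequently,
\[
(1+\gamma)^k\le|V_{3k+1}|\le(6k+3)^d\qquad\text{whenever }3k+1\le R.
\]
Choose $k$ with $(1+\gamma)^k>(6k+3)^d$, and take $R:=3k+1$. Then no such site $z$ can exist.
\end{proof}

\end{document}
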